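\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{{\mathfrak F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Compatible metrics and Frobenius structures beyond the regular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-homogeneous flat pencil of metrics determines a Frobenius manifold (Dubrovin), and a curved pencil determines a weak $\F$-manifold (David and Strachan), provided that a certain operator is invertible. We replace this regularity assumption by a cyclicity condition which is necessary and sufficient for the weak $\F$-structure to exist and be locally unique on a dense open set. For quasi-homogeneous pencils the condition is automatic in Lorentzian signature, and also when the ratio of the metrics has one Jordan block for each eigenvalue. Without regularity Dubrovin's theorem is false, even at generic points, in every dimension $n\geq4$, and we determine the signatures, degrees and defects for which it survives. We also determine the Jordan types for which almost compatible metrics must be compatible.
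\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a connected smooth manifold with two pseudo-Riemannian metrics $g$ and $\tg$. Their inverses are $g^*,\tg^*$, their Levi-Civita connections are $\nabla,\tn$, and the curvatures of these connections on $T^*M$ are $R,\tilde R$. For constant $\lambda$ the same objects for $g^*_\lambda:=g^*+\lambda\tg^*$ are written $\nabla^\lambda,R^\lambda$; they are considered only where $g^*_\lambda$ is non-degenerate. We often write $\la\,,\ra$ for $\tg$, and we use this metric to identify $T^*M$ with $TM$ and to define gradients, orthogonal complements and the adjoint $A^\dagger$ of an operator $A$. The Lie derivative is $\Lie$. The ratio of the metrics is the self-adjoint operator
$$L:=g^*\tg,\qquad g(LX,Y)=\la X,Y\ra .$$
An operator is \emph{gl-regular} if it has exactly one Jordan block for each complex eigenvalue.

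\begin{defn}\cite{mok}\label{defcomp}
The pair $(g,\tg)$ is almost compatible if
$$g_\lambda^*\nabla^\lambda=g^*\nabla+\lambda\tg^*\tn$$
on $1$-forms, for all $\lambda$. It is compatible if in addition $g_\lambda^*R^\lambda=g^*R+\lambda\tg^*\tilde R$. A compatible pair of flat metrics is a flat pencil.
\end{defn}

By the theorem of Dubrovin and Novikov \cite{DN}, flat pencils describe local bi-Hamiltonian structures of hydrodynamic type. Curved compatible pairs arise from the non-local ones \cite{mok}. The pencils related to Frobenius manifolds have a scaling symmetry.

\begin{defn}\cite{dub,DS}\label{defpencil}
A weak quasi-homogeneous pencil is a compatible pair with a vector field $E$ such that, for some constants $d$ and $D$,
\begin{equation}\label{hom}
\Lie_Eg=(1-d)g,\qquad \Lie_E\tg=D\tg,\qquad g(E)\ \text{is closed}.
\end{equation}
We put
\begin{equation}\label{defT}
k:=d+D-1,\qquad e:=L^{-1}E,\qquad T:=\tfrac{D+k}{2}\,\Id-\tn E .
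\end{equation}
The pencil is quasi-homogeneous of degree $d$ if moreover $g(E)=\dd\tau$ is exact and
$$[e,E]=e,\qquad \Lie_eg^*=\tg^*,\qquad \Lie_e\tg=0 .$$
It is regular if $T$ is invertible.
\end{defn}

For a quasi-homogeneous pencil one has $D=2-d$, $k=1$ and $\tn e=0$ \cite[Section 5]{DS}. In \cite{DS} regularity is built into the definitions of pencils and of weak $\F$-manifolds, the curved analogues of Frobenius manifolds (Definition \ref{defF} below). Here it is part of neither. The known correspondence reads as follows.

\begin{thm}\label{known}
A regular quasi-homogeneous flat pencil is induced by a unique Frobenius structure \cite[Theorem 2.1]{dub}. A regular weak quasi-homogeneous pencil is induced by a unique weak $\F$-structure \cite[Theorems 17 and 20]{DS}.
\end{thm}

Both proofs define the multiplication by means of $T^{-1}$, and many natural pencils are not regular. Dubrovin remarked in \cite{dub} that his theorem still holds if $d=1$ and the generalized kernel of $T$ is a line. Arsie, Lorenzoni, Mencattini and Moroni \cite{ALMM} and Dinar \cite{dinar} treated particular non-regular pencils by direct arguments, and found potentials with a logarithmic term. When $L$ has simple spectrum one can use canonical coordinates instead of $T$; see Dubrovin, Liu and Zhang \cite{DLZ}. In another direction, Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR} dropped the closedness of $g(E)$ for flat pencils, while keeping a non-degeneracy assumption.

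Our purpose is to find the hypothesis which the correspondence really needs. A compatible pair defines at each point a commutative algebra $\A_p$ of operators on $T_pM$. The main result, Theorem \ref{main}, says that the pencil has a locally unique weak $\F$-structure on a dense open set \emph{if and only if}
$$\A_p\,e=T_pM$$
on a dense set. Regular pencils satisfy this everywhere, since $\A_pe$ contains $\im T$. The idea of obtaining a multiplication from a cyclic vector is not ours. It underlies the generation condition of Hertling and Manin \cite{HM}. For the single operator $L$ it was used by Antonov and Konyaev \cite{AK}, who identified Nijenhuis operators having a cyclic unity with the regular $F$-manifolds of David and Hertling \cite{DH}.

One might hope that for flat pencils no hypothesis is needed for existence, at least at generic points. This is false. In coordinates $(t,x,y,s)$ with $t>0$,
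\begin{equation}\label{four}
\tg^*=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix},\qquad
g^*=\begin{pmatrix}0&0&0&t\\0&0&t&0\\0&t&x&-y\\t&0&-y&-2s\end{pmatrix},\qquad \tau=s
\end{equation}
is a quasi-homogeneous flat pencil which is not induced by a Frobenius structure on any open set. The exact range of Dubrovin's theorem can be given in terms of the degree $d$ and the \emph{defect}
$$m:=\operatorname{codim}\,(\R e+\im T).$$
The cases covered in \cite{dub} are those with $m=0$. We show that the theorem remains true off a hypersurface when $m=1$ and $d\neq3$, with at worst a term $x^2\log|x|$ in the potential, and that it fails for all other pairs $(d,m)$.

The paper is organized in the following way. Section 2 rewrites almost compatibility in terms of operators. Mokhov \cite{mok} proved that it amounts to the vanishing of the Nijenhuis tensor of $L$, and that it implies compatibility when $L$ has simple spectrum (see also \cite{fer} and the Appendix of \cite{DS}). In Section 3 we show that the implication holds for the gl-regular Jordan types and for no others. Section 4 contains the main theorem, and Section 5 gives two situations in which its hypothesis is automatic. Section 6 extends the curvature criterion of \cite{DS} for $\F$-manifolds, and Section 7 treats flat pencils. Table 1 collects the results; in each line the structure is obtained on a dense open set.

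\begin{table}[ht]
\small
\begin{tabular}{lcll}
$e$ is generically cyclic for $\A$ & $\Longleftrightarrow$ & locally unique weak $\F$-structure & Thm.~\ref{main}\\[3pt]
$k\neq0$, $L$ is generically gl-regular & $\Longrightarrow$ & unique $\F$-structure & Cor.~\ref{glcor}\\[3pt]
$m=0$, or $m=1$ and $d\neq3$ & $\Longleftrightarrow$ & all such flat pencils are Frobenius & Thm.~\ref{flat}\\[3pt]
$\tg$ is definite or Lorentzian & $\Longleftrightarrow$ & all such flat pencils are Frobenius & Cor.~\ref{signature}
\end{tabular}
\medskip
\caption{}
\end{table}

We do not give a criterion for mere existence where $e$ is not cyclic; both existence and non-existence occur there. The Appendix shows that cyclicity alone does not make a flat pencil Frobenius.

\section{Almost compatible metrics}

Let $K(X,Y):=\nabla_XY-\tn_XY$. For each vector $Z$ define an operator $S_Z$ by
\begin{equation}\label{defS}
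\la S_ZX,Y\ra:=-\la K(LX,Y),Z\ra .
\end{equation}
Then $S_ZX$ is the product denoted $X\circ Z$ in \cite{DS} and $\Delta(X,Z)$ in \cite{dub}. The next lemma restates facts from those papers in the form that we shall use.

\begin{lem}\label{char}
For any pair of metrics, $Z\mapsto S_Z$ is the only linear family of operators such that all $LS_Z$ are self-adjoint and
\begin{equation}\label{dL}
\la(\tn_XL)Y,Z\ra=\la S_ZY+S_YZ,X\ra .
\end{equation}
The pair is almost compatible if and only if all $S_Z$ are self-adjoint. In that case they commute with $L$.
\end{lem}

\begin{proof}
Formula (\ref{defS}) is a bijection between tensors $K$ and families $S$. Since $\la LS_ZX,Y\ra=-\la K(LX,LY),Z\ra$, the connection $\tn+K$ is torsion free exactly when all $LS_Z$ are self-adjoint. Its derivative of $g=\la L^{-1}\cdot,\cdot\ra$ in the direction $X$, evaluated on $(LY,LZ)$, is
$$-\la(\tn_XL)Y,Z\ra-\la K(X,LY),Z\ra-\la K(X,LZ),Y\ra .$$
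For symmetric $K$ this vanishes exactly when (\ref{dL}) holds. The first claim is therefore the uniqueness of the Levi-Civita connection.

For the $1$-form $\alpha=\tg(Z)$, (\ref{defS}) gives
\begin{equation}\label{conn}
g^*(\nabla_X\alpha-\tn_X\alpha)=S_Z^\dagger X .
\end{equation}
So almost compatibility means that the pairs $(g_\lambda,\tg)$ all have the same family $S$. Their ratios are $L+\lambda$, and (\ref{dL}) does not change when $L$ is replaced by $L+\lambda$. Hence the condition is that all $(L+\lambda)S_Z$ be self-adjoint, that is, that all $S_Z$ be. Then $LS_Z=(LS_Z)^\dagger=S_ZL$.
\end{proof}

For an almost compatible pair we put $\Gamma_XZ:=S_ZX$. By the lemma,
\begin{equation}\label{Gamma}
\tn_XL=\Gamma_X+\Gamma_X^\dagger,\qquad \Gamma_{LX}=L\Gamma_X .
\end{equation}

\section{Compatible metrics}

The following criterion is due to David and Strachan \cite[Theorem 7 and Proposition 10]{DS}. We include a proof because we also need formula (\ref{curv}).

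\begin{prop}\label{crit}
An almost compatible pair is compatible if and only if the operators $S_Z$ commute with each other. In that case
\begin{equation}\label{curv}
L(R_{X,Y}-\tilde R_{X,Y})=(\dd\Gamma)_{X,Y}:=(\tn_X\Gamma)_Y-(\tn_Y\Gamma)_X .
\end{equation}
\end{prop}

\begin{proof}
Put $L_\lambda=L+\lambda$. By (\ref{conn}), the connection $\nabla^\lambda$ on $T^*M\cong TM$ is $\tn+L_\lambda^{-1}\Gamma$. Computing its curvature with (\ref{Gamma}) gives
$$L_\lambda(R^\lambda_{X,Y}-\tilde R_{X,Y})=(\dd\Gamma)_{X,Y}-\big(\Gamma_X^\dagger L_\lambda^{-1}\Gamma_Y-\Gamma_Y^\dagger L_\lambda^{-1}\Gamma_X\big).$$
Compatibility says that the left side is independent of $\lambda$. The last bracket, applied to $Z$ and paired with $V$, equals $\la L_\lambda^{-1}[S_Z,S_V]X,Y\ra$. This tends to zero as $\lambda\to\infty$, so it is independent of $\lambda$ for all $X,Y$ exactly when $[S_Z,S_V]=0$.
\end{proof}

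We can now say precisely for which Jordan types this criterion is vacuous. The examples in the second part extend Mokhov's conformally related pairs \cite{mok}, by letting the conformal factor take values in a local algebra.

\begin{thm}\label{jordan}
1. If $L$ is gl-regular on a dense subset of $M$, then almost compatibility implies compatibility.

2. Let $g_0,\tg_0$ be non-degenerate symmetric forms on $\R^n$ whose ratio $L_0$ is not gl-regular. Then $g_0,\tg_0$ are the values at a point of two flat metrics which are almost compatible but not compatible, and whose ratio has constant Segre characteristic.
\end{thm}

\begin{proof}
An operator commuting with a gl-regular operator is a polynomial in it. So under the first hypothesis the $S_Z$ commute on a dense set, hence everywhere.

For the second part, split $\R^n$ into the primary components of $L_0$. They are mutually orthogonal, and one of them, $V$, is not a cyclic module. We keep the metrics constant on the others, and so may assume $\R^n=V$. Then ${\mathcal B}:=\R[L_0]\cong\R[z]/(q^l)$, with $q$ irreducible, is a local algebra. It has a linear form $\theta$ for which the pairing $\theta(aa')$ is non-degenerate, for instance the coefficient of the highest power of $z$. The rule
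$$\theta\big(a\,b(X,Y)\big)=\tg_0(aX,Y),\qquad a\in{\mathcal B},$$
defines a symmetric ${\mathcal B}$-bilinear map $b:V\times V\to{\mathcal B}$. Put $\rho(v)=b(v,v)$. There is a $v_0$ for which $\rho_0:=\rho(v_0)$ is a unit. Otherwise $b$ would take values in $q(L_0){\mathcal B}$, and the non-zero operator $a=q(L_0)^{l-1}$ would satisfy $\tg_0(aX,Y)=0$ identically.

Near $v_0$ define a pair of metrics by
$$\tg=\tg_0,\qquad L(v)=L_0\,\rho_0^{-2}\rho(v)^2\in{\mathcal B}.$$
It has the required value at $v_0$. For $v$ near $v_0$ the element $L(v)$ still generates ${\mathcal B}$, so its Segre characteristic is constant. The inversion $w=\rho^{-1}v$ satisfies $b(\dd w,\dd w)=\rho^{-2}b(\dd v,\dd v)$. Hence $g=\theta\big(L_0^{-1}\rho_0^2\,b(\dd w,\dd w)\big)$ is flat.

We have $\tn_XL=2b(\nu,X)$, where $\nu=2L_0\rho_0^{-2}\rho\,v$. The operators
$$S_ZY=b(Y,Z)\nu+b(\nu,Y)Z-b(\nu,Z)Y$$
are self-adjoint, commute with ${\mathcal B}$ and satisfy (\ref{dL}). By Lemma \ref{char} they are the operators (\ref{defS}), and the pair is almost compatible. Since $\beta=b(\nu,\nu)$ is a unit, $V={\mathcal B}\nu\oplus\ker b(\nu,\cdot)$. As $V$ is not cyclic, there is a $Z\neq0$ with $b(\nu,Z)=0$. Then
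$$S_\nu\nu=\beta\nu,\qquad S_\nu Z=-\beta Z,\qquad S_Z\nu=\beta Z,$$
so $[S_\nu,S_Z]\nu=-2\beta^2Z\neq0$.
\end{proof}

\begin{defn}
For a compatible pair, $\A_p$ is the unital algebra of operators on $T_pM$ generated by $L$ and the $S_Z$, $Z\in T_pM$.
\end{defn}

By Lemma \ref{char} and Proposition \ref{crit}, $\A_p$ is commutative and consists of self-adjoint operators.

\section{Quasi-homogeneous pencils and weak $\F$-manifolds}

Assume the first two conditions in (\ref{hom}). The flow of $E$ then preserves both connections, and therefore $K$ and $T$. It follows that
\begin{equation}\label{weights}
T+T^\dagger=k\,\Id,\quad \Lie_EL=kL,\quad [E,e]=-ke,\quad \Lie_E(S_Z)=kS_Z+S_{[E,Z]}.
\end{equation}
The third condition in (\ref{hom}) says that $\nabla E=\frac{1-d}{2}\Id$, or equivalently that $\tn E-\nabla E=T^\dagger$. Since $\la S_Ze,Y\ra=\la\tn_YE-\nabla_YE,Z\ra$, it is equivalent to
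\begin{equation}\label{Se}
S_Ze=TZ ,
\end{equation}
which is the form it takes in \cite[Definition 14]{DS}.

For a multiplication on $TM$ we write $C_XY=X\cdot Y$ and
$$\Omega_{X,Y}:=(\tn_XC)_Y-(\tn_YC)_X .$$

\begin{defn}\cite{DS}\label{defF}
A weak $\F$-manifold $(M,\cdot,\tg,E)$ is given by the following conditions:
\begin{enumerate}
\item the multiplication is commutative and associative, it has a unity, and all $C_X$ are self-adjoint;
\item $C_E$ is invertible, and $\Lie_E\tg=D\tg$, $\Lie_EC=kC$ for constants $D,k$;
\item $\Omega_{X,E}=0$ for all $X$.
\end{enumerate}
It is an $\F$-manifold if $\Omega=0$. It is a Frobenius manifold if, in addition, $\tg$ is flat, the unity is parallel and $k=1$. It induces the pair $(g,\tg)$ with ratio $L=C_E$.
\end{defn}

\subsection{From multiplications to pencils}

Regularity plays no role in this direction. The next statement is essentially \cite[Theorem 17 and Proposition 19]{DS}, with a shorter proof.

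\begin{prop}\label{key}
Assume conditions (1) and (2) of Definition \ref{defF}. Define $g$ by $L=C_E$, and $T$ as in (\ref{defT}). Then condition (3) holds if and only if
\begin{equation}\label{SC}
S_Z=C_{TZ}\quad\text{for all }Z.
\end{equation}
In that case $(g,\tg,E)$ is a weak quasi-homogeneous pencil, with $d=1+k-D$.
\end{prop}

\begin{proof}
Put $Q=\tn E$. The equation $\Lie_EC=kC$ reads
$$(\tn_EC)_X+C_{QX}=kC_X+[Q,C_X]=C_XT+T^\dagger C_X .$$
Therefore
$$\tn_XL=(\tn_XC)_E+C_{QX}=\Omega_{X,E}+C_XT+T^\dagger C_X .$$
Thus the family $Z\mapsto C_{TZ}$ satisfies (\ref{dL}) exactly when $\Omega_{X,E}=0$. The operators $LC_{TZ}$ are self-adjoint, so Lemma \ref{char} gives the equivalence. If (\ref{SC}) holds, the $S_Z$ are self-adjoint, commute and satisfy (\ref{Se}). Finally $\Lie_Eg=(D-k)g$, because $\Lie_EL=kL$.
\end{proof}

\subsection{From pencils to multiplications}

Let $(g,\tg,E)$ be a weak quasi-homogeneous pencil. A multiplication on an open set $O$ will be called \emph{admissible} if $(O,\cdot,\tg,E)$ is a weak $\F$-manifold which induces $(g,\tg)$. Its unity is then $e$ and its constant $k$ is that of the pencil. Define
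$$M_c:=\{p\in M:\ \A_pe=T_pM\}.$$
This set is open. By (\ref{Se}) it contains every point where $T$ is invertible.

\begin{thm}\label{main}
Let $(g,\tg,E)$ be any weak quasi-homogeneous pencil.
\begin{enumerate}
\item Every open subset of $M_c$ carries exactly one admissible multiplication. It is given by $(Ae)\cdot Y=AY$ for $A\in\A_p$.
\item If a non-empty open set $O$ disjoint from $M_c$ carries an admissible multiplication, then some open subset of $O$ carries infinitely many.
\end{enumerate}
Consequently, $M_c$ is dense if and only if $M$ has a dense open subset on every open part of which there is exactly one admissible multiplication.
\end{thm}

The second part rests on a deformation lemma. The first paragraph of its proof is a special case of the description of minimal ring extensions by Ferrand and Olivier \cite{FO}.

\begin{lem}\label{deform}
Let $V$ be a finite-dimensional commutative associative real algebra with unity $e$ and a non-degenerate invariant symmetric form. Let $W\neq V$ be a subalgebra containing $e$. Then there is a non-zero tensor $\Psi$ such that $\la\Psi_XY,Z\ra$ is totally symmetric, $\Psi_X=0$ for $X\in W$, and $C+r\Psi$ is associative for every $r\in\R$.
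\end{lem}

\begin{proof}
Let $U\supset W$ be a maximal proper subalgebra. Let ${\mathfrak m}$ be the annihilator of a simple quotient of the $U$-module $V/U$; it is a maximal ideal of $U$. The subalgebra $U+{\mathfrak m}V$ is proper, so ${\mathfrak m}V\subset U$. Being a proper ideal of $V$, ${\mathfrak m}V$ does not contain $e$, and therefore ${\mathfrak m}V={\mathfrak m}$. Thus $V/{\mathfrak m}$ is an algebra over the field $\K=U/{\mathfrak m}$, which is $\R$ or ${\mathbb C}$, and there is no subalgebra strictly between the two. If $V/{\mathfrak m}$ is a field, the extension is $\R\subset{\mathbb C}$. If not, it contains an element $u\notin\K$ with $u^2=0$ or $u^2=u$, and so equals $\K+\K u$. In both cases $V/U\cong\K$ as a $U$-module.

Let $\zeta:V\to\K$ be the resulting $U$-linear map with kernel $U$. Choose $v$ with $\zeta(v)=1$, so that $V=U+U\cdot v$, and put
$$\la\Psi_XY,Z\ra:=\operatorname{Re}\big(\zeta(X)\zeta(Y)\zeta(Z)\big).$$
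For $u\in U$ we have $\Psi_u=0$ and $\Psi_{u\cdot X}=C_u\Psi_X=\Psi_XC_u$. Hence $C'=C+r\Psi$ satisfies $C'_{u+u'\cdot v}=C_u+C_{u'}C'_v$ for $u,u'\in U$, and $C'_v$ commutes with every $C_u$. So all the $C'_X$ commute. For a commutative multiplication this is associativity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any admissible multiplication, $L=C_E$ and (\ref{SC}) show that $\A_p$ consists of multiplication operators. Hence
\begin{equation}\label{forced}
A=C_{Ae},\qquad A\in\A_p .
\end{equation}
This gives uniqueness in the first part.

Let $p\in M_c$. If $A\in\A_p$ and $Ae=0$, then $A$ vanishes on $\A_pe=T_pM$, because $\A_p$ is commutative. So $A\mapsto Ae$ is a bijection $\A_p\to T_pM$; let $X\mapsto C_X$ be its inverse. This multiplication satisfies condition (1) of Definition \ref{defF}. Moreover $C_E=L$, and $C_{TZ}=S_Z$ by (\ref{Se}).

Near $p$ choose monomials $A_1,\dots,A_n$ in $L$ and in operators $S_Z$, with $Z$ smooth vector fields, such that the $A_ie$ form a frame. If $X=\sum f_iA_ie$ then $C_X=\sum f_iA_i$, so $C$ is smooth. By (\ref{weights}), $\Lie_E(C_X)$ takes values in $\A$, and
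$$\Lie_E(C_X)\,e=[E,X]-C_X[E,e]=[E,X]+kX .$$
Thus $\Lie_E(C_X)=C_{[E,X]}+kC_X$, that is, $\Lie_EC=kC$. By Proposition \ref{key} the multiplication is admissible.

Now let $C$ be admissible on $O$, with $O\cap M_c=\emptyset$. By (\ref{forced}), at each point of $O$ the space $\A_pe$ is a proper subalgebra, and it contains $e$, $E$ and $\im T$. By Lemma \ref{deform} there is at each point a totally symmetric $\Psi$ with
\begin{equation}\label{Psi}
\Psi\neq0,\qquad \Psi_e=\Psi_E=\Psi_{TZ}=0,\qquad C+r\Psi\ \text{associative},
\end{equation}
for all $Z$ and $r$. We must choose $\Psi$ smoothly and homogeneously.

The field $E$ has no zeros in $O$, since $C_E$ is invertible. Take a small hypersurface $\Pi\subset O$ transverse to $E$ and trivialize $TM$ along it. The conditions on $\Psi$ are semi-algebraic in $\Psi$ and in the components of $(\tg,C,T,e,E)$. We use two standard facts \cite{BCR}: a semi-algebraic surjection has a semi-algebraic section, and the domain of a semi-algebraic map is a finite union of locally closed smooth submanifolds on each of which the map is smooth. The preimages of these submanifolds are finitely many locally closed sets covering $\Pi$, so one of them has interior points. After shrinking $\Pi$ we therefore have a smooth solution $\Psi$ of (\ref{Psi}) along $\Pi$.

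Extend $\Psi$ to a flow box by the equation $\Lie_E\Psi=k\Psi$. The flow of $E$ preserves $E$ and $T$, and multiplies $\tg$, $C$ and $e$ by constants. So $\Psi$ remains totally symmetric and (\ref{Psi}) persists. For every constant $r$, the multiplication $C'=C+r\Psi$ then satisfies conditions (1) and (2) of Definition \ref{defF}, together with $C'_E=L$ and $C'_{TZ}=S_Z$. It is admissible by Proposition \ref{key}. This proves the second part.

For the last assertion, note that if $M_c$ is not dense then every dense open set contains a non-empty open set disjoint from $M_c$.
\end{proof}

\section{Criteria for cyclicity}

Call a point \emph{generic} if, near it, the number of distinct complex eigenvalues of $L$ and the dimensions of the eigenspaces are constant. Generic points form a dense open set, on which the eigenvalues are locally smooth functions. By ``Lorentzian'' we mean either of the signatures $(1,n-1)$ and $(n-1,1)$.

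\begin{thm}\label{auto}
Let $p$ be a generic point of a weak quasi-homogeneous pencil with $k\neq0$.
\begin{enumerate}
\item If $L$ is gl-regular at $p$, then $e,Le,L^2e,\dots$ span $T_pM$.
\item If $\tg$ is definite or Lorentzian, then $p\in M_c$.
\end{enumerate}
\end{thm}

Both statements follow from properties of the eigenvalues. The first identity below is a familiar property of Nijenhuis operators.

\begin{lem}\label{eigen}
Let $\mu$ be an eigenvalue of $L$ near a generic point $p$ of a weak quasi-homogeneous pencil. Then
\begin{equation}\label{dmu}
\dd\mu\circ(L-\mu)=0,\qquad \dd\mu(e)=k .
\end{equation}
If $\mu$ is real and multiple, its gradient is a null vector.
\end{lem}

\begin{proof}
Let $\mu_i$ be the distinct eigenvalues and $n_i$ their algebraic multiplicities, with $\mu=\mu_1$. Differentiating the traces of the powers of $L$ and using (\ref{Gamma}), we get
$$2\tr\big(q(L)\Gamma_X\big)=\sum_i n_i\,q(\mu_i)\,\dd\mu_i(X)$$
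for every polynomial $q$. Work at $p$, and choose $q$ equal to $1$ at $\mu$ and to $0$ at the other eigenvalues. Then
\begin{equation}\label{trace}
n_1\,\dd\mu(X)=2\tr\big(q(L)\Gamma_X\big).
\end{equation}
Replacing $X$ by $(L-\mu)X$ replaces $q(z)$ by $(z-\mu)q(z)$, which vanishes at all the eigenvalues. This gives the first identity. Since $\Gamma_e=T$ and $T+T^\dagger=k\,\Id$, we also have $n_1\dd\mu(e)=k\tr q(L)=kn_1$.

Let $\mu$ be real, with gradient $v$ and eigenspace $N=\ker(L-\mu)$. By (\ref{dmu}), $v\in N$. Differentiate $LY=\mu Y$ for a section $Y$ of $N$ and use (\ref{dL}). The result is
\begin{equation}\label{onN}
S_ZY+S_YZ=\la Y,Z\ra v,\qquad Y,Z\in N .
\end{equation}
Suppose that $\beta=\la v,v\ra\neq0$. Then $S_vv=\frac\beta2v$, and $N=\R v\oplus N'$, where $N'=N\cap v^\perp$ is invariant under $S_v$. For $Z\in N'$ we have $\Gamma_vZ=S_Zv=-S_vZ$. The relation $S_vS_Zv=S_ZS_vv$ therefore gives $S_v^2=\frac\beta2S_v$ on $N'$. The image of $\Gamma_v$ lies in $N$, so
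$$2\tr\Gamma_v=\beta(1-j),\qquad j=\operatorname{rank}(S_v|_{N'}).$$
On the other hand $q(L)\Gamma_v=\Gamma_v$, so $2\tr\Gamma_v=n_1\beta$ by (\ref{trace}). Hence $n_1=1-j\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
By (\ref{dmu}), $e\notin\im(L-\mu)$ for every complex eigenvalue $\mu$. For a gl-regular operator this says that $e$ is a cyclic vector.

For the second part, $T+T^\dagger=k\,\Id$ with $k\neq0$ shows that $\ker T^\dagger$ is isotropic. This space contains $(\A_pe)^\perp$, which is $\A_p$-invariant. So if $p\notin M_c$, then $(\A_pe)^\perp$ is a null line, spanned by a common eigenvector $\xi$ of $\A_p$. Let $L\xi=\mu\xi$ and let $v$ be the gradient of $\mu$. Since $\la\xi,e\ra=0$ and $\la v,e\ra=k$, the eigenvectors $\xi$ and $v$ are independent. Hence $\mu$ is multiple and $v$ is null. By (\ref{onN}), $S_\xi\xi=0$ and
$$\la\xi,v\ra^2=\la S_v\xi+S_\xi v,\xi\ra=\la S_v\xi,\xi\ra+\la v,S_\xi\xi\ra=0,$$
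because $S_v\xi$ is a multiple of $\xi$. Thus $\xi$ and $v$ span an isotropic plane, which the signature forbids.
\end{proof}

\section{Curvature properties}

Let $M_0$ be the set of points where the vectors $L^je$, $j\geq0$, span the tangent space. Let $M_1$ be the set where the spaces $L^j(\R e+\im T)$ span it. These sets are open and $M_0\subset M_1\subset M_c$. For regular pencils the second statement below is \cite[Theorem 23]{DS}.

\begin{thm}\label{curvthm}
Give $M_c$ the multiplication of Theorem \ref{main}.
\begin{enumerate}
\item $M_0$ is an $\F$-manifold.
\item $M_1$ is an $\F$-manifold if and only if, on $M_1$,
\begin{equation}\label{curvcond}
L(R_{X,Y}-\tilde R_{X,Y})=C_Y\,\tn_XT-C_X\,\tn_YT .
\end{equation}
\item If the pencil is flat and quasi-homogeneous, $M_1$ is a Frobenius manifold.
\end{enumerate}
\end{thm}

\begin{proof}
Differentiating $[C_X,C_Y]=0$ in the direction $Z$ and summing cyclically gives
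$$[\Omega_{X,Y},C_Z]+[\Omega_{Y,Z},C_X]+[\Omega_{Z,X},C_Y]=0 .$$
Taking $Z=E$, we see that $\Omega_{X,Y}$ commutes with $L$. By commutativity of the multiplication,
$$\Omega_{X,Y}E=\Omega_{X,E}Y-\Omega_{Y,E}X=0 .$$
So $\Omega_{X,Y}$ kills $e=L^{-1}E$ and all $L^je$. This proves the first statement.

By (\ref{SC}), $\Gamma_X=C_XT$, and (\ref{curv}) becomes
\begin{equation}\label{curvOmega}
L(R_{X,Y}-\tilde R_{X,Y})=\Omega_{X,Y}T+C_Y\,\tn_XT-C_X\,\tn_YT .
\end{equation}
Thus (\ref{curvcond}) says that $\Omega_{X,Y}$ kills $\im T$. The kernel of $\Omega_{X,Y}$ is $L$-invariant and contains $e$, so on $M_1$ this is equivalent to $\Omega=0$.

If $\tg$ is flat, its homothety $E$ is affine and $\tn T=0$. For a flat pencil both sides of (\ref{curvcond}) therefore vanish.
\end{proof}

In the gl-regular case compatibility, regularity and the curvature condition can all be omitted from the hypotheses.

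\begin{cor}\label{glcor}
Let $g,\tg$ be almost compatible, with $L$ gl-regular on a dense set, and let $E$ satisfy (\ref{hom}) with $k\neq0$. Then on a dense open set the pair is induced by a unique $\F$-structure with Euler field $E$.
\end{cor}

\begin{proof}
Combine the first parts of Theorems \ref{jordan}, \ref{auto}, \ref{main} and \ref{curvthm}.
\end{proof}

\section{Flat pencils and Frobenius manifolds}

For a quasi-homogeneous flat pencil $T$ and $e$ are parallel. So ${\mathcal H}:=\R e+\im T$ is a parallel distribution, and its codimension $m$ is constant. We write $\delta=\frac{3-d}{2}$, so that $T=\delta\,\Id-\tn E$. The first case of the next theorem is Dubrovin's.

\begin{thm}\label{flat}
Consider quasi-homogeneous flat pencils of degree $d$ and defect $m$.
\begin{enumerate}
\item If $m=0$, the pencil is induced by a unique Frobenius structure with Euler field $E$.
\item If $m=1$ and $d\neq3$, the same holds outside the set $\Sigma$ where $E\in{\mathcal H}$. Near any of its points, $\Sigma$ is the zero set of a flat coordinate $x$ of $\tg$, and $\la X\cdot Y,Z\ra=\tn^3F(X,Y,Z)$ with
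$$F=\kappa\,x^2\log|x|+F_1,$$
where $\kappa$ is constant and $F_1$ is smooth across $\Sigma$.
\item For every other pair $(d,m)$ there is a pencil whose metrics are not induced by a weak $\F$-structure on any non-empty open set, for any choice of Euler field.
\end{enumerate}
\end{thm}

The potential $\frac12t^2x+x^2\log|x|$ of the nonlinear Schr\"odinger equation (see \cite{ALMM}) shows that $\Sigma$ cannot in general be included.

\subsection{Existence}

\begin{proof}[Proof of (1) and (2)]
If $m=0$ then $M_1=M$, and Theorems \ref{main} and \ref{curvthm} apply. If $m=1$ they apply on $M\setminus\Sigma\subset M_1$. Choose local flat coordinates $x,z_1,\dots,z_{n-1}$ with ${\mathcal H}=\ker\dd x$. Since $\dd x\circ T=0$, we have $\dd(E(x))=\delta\,\dd x$. As $\delta\neq0$, we can shift $x$ so that $E(x)=\delta x$. Then $\Sigma=\{x=0\}$.

Let $c(X,Y,Z)=\la X\cdot Y,Z\ra$, defined for $x\neq0$. Each $\partial_{z_i}$ has the form $\gamma e+TZ$ with $\gamma$ and $Z$ constant, and multiplication by it is $\gamma\,\Id+S_Z$. So every component of $c$ other than $c_{xxx}$ extends smoothly across $\Sigma$. The identity $c(E,\partial_x,\partial_x)=\la L\partial_x,\partial_x\ra$ then shows that $f=x\,c_{xxx}$ extends too. By the symmetry of $\tn c$,
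$$\partial_{z_i}f=x\,\partial_xc_{xxz_i},$$
so $f$ equals a constant $2\kappa$ along $\Sigma$. Therefore $c-\kappa\tn^3(x^2\log|x|)$ extends smoothly. Its covariant derivative is totally symmetric, so it is locally of the form $\tn^3F_1$.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of (3)]
We perturb the pencil of a Frobenius manifold with constant multiplication.

\emph{The unperturbed structure.} Take coordinates $t,s,x_i,y_i$ ($1\leq i\leq r$) and any number, possibly zero, of further coordinates $z_j$. We require $r\geq1$ if $d=3$ and $r\geq2$ otherwise. With arbitrary signs $\epsilon_j$, put
\begin{align*}
\tg&=2\,\dd t\,\dd s+2\sum\dd x_i\,\dd y_i+\sum\epsilon_j\,\dd z_j^2,\\
E&=t\partial_t+(1-d)s\partial_s+\sum\big(\delta x_i\partial_{x_i}+(\delta-1)y_i\partial_{y_i}\big)+(\delta-\tfrac12)\sum z_j\partial_{z_j}.
\end{align*}
Let $C$ be the multiplication with unity $e=\partial_t$ and $X\cdot Y=\la X,Y\ra\partial_s$ for $X,Y\in\ker\dd t$. It is associative. Its potential $\frac12t^2s+t\sum x_iy_i+\frac12t\sum\epsilon_jz_j^2$ has degree $3-d$, and $\Lie_E\tg=(2-d)\tg$. So we have a Frobenius manifold on $\{t>0\}$. The operator $T$ is diagonal:
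$$T\partial_t=\tfrac{1-d}2\partial_t,\quad T\partial_s=\tfrac{1+d}2\partial_s,\quad T\partial_{x_i}=0,\quad T\partial_{y_i}=\partial_{y_i},\quad T\partial_{z_j}=\tfrac12\partial_{z_j}.$$
The defect is $r$ if $d\neq-1$, and $r+1$ if $d=-1$.

\emph{The perturbation.} If $d=3$ let $h=x_1^2/4$. Otherwise let $h=x_1^2/x_2$ and restrict to $x_2>0$. In both cases $E(h)=\delta h$, and the Hessian operator $H$ of $h$ has rank one and kills $E$. Define
\begin{gather*}
\la BX,Y\ra=\dd h(X)\,\dd x_1(Y)+\dd x_1(X)\,\dd h(Y),\\
L=C_E+B,\qquad S_Z=C_{TZ}+\dd x_1(Z)\,H .
\end{gather*}
Let $P=\bigcap\ker\dd x_i$; it contains $e$, $\partial_s$ and $\im T$. The operators $B$ and $H$ vanish on $P$ and take values in the span of the $\partial_{y_i}$. In particular $BH=HB=0$. The operator $L-t$ maps each term of the flag
$$TM\supset\ker\dd t\supset P\cap\ker\dd t\supset\R\partial_s\supset0$$
into the next, so $L$ is invertible and defines a metric $g$.

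For any $X$, the image of $C_X-\dd t(X)\Id$ lies in the span of $X-\dd t(X)e$ and $\partial_s$. Hence a self-adjoint operator $A$ which kills $e$, $\partial_s$ and $X$ satisfies $AC_X=\dd t(X)A=C_XA$. It follows that $B$ and $H$ commute with every $C_{TZ}$, and that $H$ commutes with $C_E$. So the self-adjoint operators $S_Z$ commute with each other and with $L$. They satisfy (\ref{dL}): the term $C_{TZ}$ accounts for $C_E$ by Proposition \ref{key}, and
$$\la(\tn_XB)Y,Z\ra=\la HX,Y\ra\,\dd x_1(Z)+\dd x_1(Y)\,\la HX,Z\ra .$$
By Lemma \ref{char} and Proposition \ref{crit} the pair $(g,\tg)$ is compatible. Since $C$ and $T$ are constant and $H$ is a Hessian, $\dd\Gamma=0$, and $g$ is flat by (\ref{curv}). Finally $Be=0$, $\Lie_eB=0$ and $\Lie_EB=B$. So the pencil is quasi-homogeneous with $\tau=s$, and $e$, $E$, $T$, the degree and the defect are unchanged. For $d=3$, $r=1$ and no $z_j$, it is (\ref{four}).

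\emph{The obstruction.} Let $\xi$ span the image of $H$ at a point $p$. The algebra $\A_p$ contains $S_{\partial_{x_1}}=H$ and $S_\xi=C_\xi$. It also contains $C_{\partial_s}$. For $d\neq-1$ this is a multiple of $S_{\partial_s}$, and for $d=-1$ we have $(L-t)S_{\partial_{y_2}}=2x_2C_{\partial_s}$. These three operators are linearly independent, since $H\neq0$ and they send $e$ to $0$, $\xi$ and $\partial_s$. All three take values in the plane spanned by $\xi$ and $\partial_s$. So there is no vector $e'$ for which $A\mapsto Ae'$ is injective on $\A_p$. But $\A_p$ depends only on the metrics, and by (\ref{forced}) the unity of any weak $\F$-structure inducing them would be such a vector.

\emph{The remaining case.} Only $(d,m)=(-1,2)$ is not yet covered. We apply Dubrovin's inversion \cite[Appendix B]{dub2} to (\ref{four}), viewing it as a conformal change of both metrics, as in \cite{DS2}. If both metrics of a pair are multiplied by $\exp(2\phi)$, then $L$ is unchanged and $K(X,Y)$ increases by $\la X,Y\ra\tg^*\dd\phi-g(X,Y)g^*\dd\phi$. So $S_Z$ becomes
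$$S_Z+\dd\phi(LZ)\,\Id-\dd\phi(Z)\,L .$$
Compatibility and the algebras $\A_p$ are therefore preserved, and so is the obstruction.

Multiply the metrics $g,\tg$ of (\ref{four}) by $s^{-2}$, on $\{s>0\}$. The metric $s^{-2}\tg$ has flat coordinates $t+xy/s$, $x/s$, $y/s$, $-1/s$. Since $\nabla E=-\Id$, the field $-E$ is the position vector in suitable local flat coordinates of $g$. As $g(E,E)=E(s)=-2s$, the metric $s^{-2}g$ is the pull-back of $4g$ by an inversion, and is flat. The function $\tau=-1/s$ gives the same fields $e$ and $E$ as before. From $e(s)=0$ and $E(s)=-2s$ we see that the new pencil is quasi-homogeneous of degree $-1$. Its defect is at most $2$, because ${\mathcal H}^\perp\subset\ker T^\dagger$ is isotropic and $n=4$. By parts (1) and (2) and the obstruction, it is at least $2$.
\end{proof}

\noindent\textbf{Remark:} For $d=3$ the unperturbed Frobenius manifold has $\A_pe\subset P$, so its set $M_c$ is empty. Thus admissible multiplications may exist where $e$ is not cyclic.

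\begin{cor}\label{signature}
For a signature $(n_+,n_-)$ of $\tg$, the following are equivalent:
\begin{enumerate}
\item $\min(n_+,n_-)\leq1$;
\item every quasi-homogeneous flat pencil with this signature is induced by a Frobenius structure on a dense open set;
\item every weak quasi-homogeneous pencil with this signature and with $k\neq0$ is induced by a weak $\F$-structure on a dense open set.
\end{enumerate}
In particular, (2) holds for all signatures in dimension $n$ if and only if $n\leq3$.
\end{cor}

\begin{proof}
The counterexamples with $d=3$ and $r=1$ realize every signature with $n_\pm\geq2$. So each of (2) and (3) implies (1). Assume (1). Then (3) follows from Theorems \ref{main} and \ref{auto}. For (2), we have $m\leq1$ because ${\mathcal H}^\perp$ is isotropic. By Theorem \ref{flat} it remains to exclude $m=1$, $d=3$. In that case ${\mathcal H}^\perp$ is spanned by a null vector $\xi$ with $T\xi=\xi$ and $\la\xi,e\ra=0$. From $\tn_eE=[e,E]=e$ we get $Te=-e$, and then $\la e,e\ra=2\la Te,e\ra$ forces $\la e,e\ra=0$. The parallel field $e$ is non-zero because $\Lie_eg^*\neq0$. So $e$ and $\xi$ span an isotropic plane, contrary to (1).
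\end{proof}

\section*{Appendix: A cyclic flat pencil which is not Frobenius}

We show that $M_1$ cannot be replaced by $M_c$ in the last two parts of Theorem \ref{curvthm}. On the part of $\R^8$ where $t>0$ and $x_2>0$, put $G=x_1^3/x_2$ and
\begin{align*}
\tg&=2(\dd t\,\dd s+\dd u\,\dd w+\dd x_1\dd y_1+\dd x_2\dd y_2),\\
E&=t\partial_t-\textstyle\sum_i(x_i\partial_{x_i}+2y_i\partial_{y_i})-3w\partial_w-4s\partial_s,\\
F&=\tfrac12t^2s+t(uw+x_1y_1+x_2y_2)+\tfrac12u^2y_1+uG .
\end{align*}
Define a multiplication by the cubic form $c=\tn^3F-u\tn^3G$. It has unity $e=\partial_t$, and it is graded if $\partial_t,\partial_u,\partial_{x_i},\partial_{y_i},\partial_w,\partial_s$ are given degrees $0,1,\dots,5$. Associativity in total degree $5$ follows from the symmetry of $c$. The only other case to check is
$$(\partial_u\cdot\partial_u)\cdot\partial_{x_i}=G_{x_1x_i}\partial_w=\partial_u\cdot(\partial_u\cdot\partial_{x_i}).$$
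We have $\Lie_E\tg=-3\tg$ and $\Lie_Ec=-2c$, so $k=1$. Also $C_E-t$ is nilpotent, and
$$\la\Omega_{X,Y}Z,V\ra=\dd u(Y)\,\tn^3G(X,Z,V)-\dd u(X)\,\tn^3G(Y,Z,V).$$
This is not zero. It vanishes for $Y=E$, because $E(u)=0$ and $G$ is homogeneous of degree two. So we have a weak $\F$-manifold which is not an $\F$-manifold.

The induced pencil is quasi-homogeneous of degree $5$, with $\tau=s$. The image of $T=-\Id-\tn E$ is $\ker\dd x_1\cap\ker\dd x_2$. Hence $\Omega_{X,Y}T=0$, and the pencil is flat by (\ref{curvOmega}). The space $\A_pe$ contains $\im T$, $E$ and $\partial_u\cdot\partial_u=\partial_{x_1}$, and these span $T_pM$. Thus $M_c=M$, and by Theorem \ref{main} there is no other admissible multiplication.

\end{document}
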